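# A short proof that Tuza's conjecture is asymptotically tight for dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baron and Kahn showed that for every $\alpha>0$ there are graphs of fixed positive density, with $m$ edges, that need $(1-o(1))m/2$ edge deletions to become triangle-free but have fewer than $(1+\alpha)m/4$ edge-disjoint triangles. We give a short, self-contained proof. A single weighted count of triangles replaces both applications of the regularity lemma, the symmetrization and the stability analysis in the original argument. The proof also shows that the density can be taken polynomial in $\alpha$.

## 1. Introduction

For a graph $G$, let $|G|$ be its number of edges, $\tau_3(G)$ the least number of edges meeting every triangle, and $\nu_3(G)$ the largest number of edge-disjoint triangles. Tuza [9] conjectured that $\tau_3(G)\le 2\nu_3(G)$. Results of Krivelevich [5] and of Haxell and Rödl [4] together give $\tau_3(G)\le 2\nu_3(G)+o(n^2)$ for graphs on $n$ vertices.

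Every graph satisfies $\tau_3(G)\le |G|/2$. Yuster [10] proved that graphs of fixed density $\beta>0$ with $\tau_3(G)\ge(1-o(1))|G|/2$ satisfy $\nu_3(G)\ge(1/4+c\beta)|G|$, where $c>0$ is an absolute constant. He conjectured that the coefficient can be raised to $1/3-o(1)$, or at least to a constant above $1/4$ that does not depend on $\beta$. Baron and Kahn disproved both conjectures.

**Theorem 1 (Baron and Kahn [2]).** *For every $\alpha>0$ there are $\beta>0$ and graphs $G$ of arbitrarily large order $n$ such that*
$$|G|\ge\beta\binom n2,\qquad \tau_3(G)>(1-o(1))\frac{|G|}{2},\qquad \nu_3(G)<(1+\alpha)\frac{|G|}{4}.$$
*Here $o(1)$ tends to $0$ as $n\to\infty$, with $\alpha$ and $\beta$ fixed.*

To my knowledge, the only previous proof is the one in [2]. It uses Szemerédi's regularity lemma and symmetrization to reduce the bound on $\tau_3$ to a finite optimization problem. It solves that problem using the sparse regularity lemma, Alon's pseudorandom triangle-free graphs, a stability argument in the cycle space, and a spectral analysis with exceptional vertices. Baron and Kahn ask whether the argument can be simplified, even if the aim is only to disprove the stronger of Yuster's conjectures.

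**What is new.** We prove Theorem 1 in full using only elementary inequalities, linear algebra and one expectation computation. It follows from this more precise statement.

**Theorem 2.** *Let $H$ be a triangle-free $d$-regular graph on $t$ vertices whose adjacency eigenvalues are all at least $-\lambda$, where $\lambda\ge1$. Put*
$$q=\frac{1+d/\lambda}{t}.$$
*For every large multiple $n$ of $2t$ there is an $n$-vertex graph $G$ with $m=qn^2/2+O(n^{7/4})$ edges such that*
$$\tau_3(G)\ge\frac m2-O(n^{15/8}),\qquad 
\nu_3(G)\le\Big(1+\frac{2\lambda}{d+\lambda}\Big)\frac m4+O(n^{7/4}).$$
*The implied constants depend only on $H$ and $\lambda$.*

The construction and the easy bound on $\nu_3$ are Baron and Kahn's, with one edge probability changed. We take two copies of $H$, join them completely, replace every vertex by a large clique, and thin the edges between cliques at random. The change makes the edges between the two copies asymptotically half of all edges.

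The new ingredient is Lemma 3. It shows that deleting all edges between the two copies is essentially the cheapest way to destroy the triangles that meet both. Section 2 proves this lemma, Section 3 proves Theorem 2, and Section 4 supplies a suitable $H$.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. The indicator vector of a set $S$ is $\mathbf 1_S$. For disjoint vertex sets $S,T$, the number of edges of $G$ between them is $e(S,T)$.

## 2. A weighted count of triangles

Suppose the vertices of a graph are partitioned into two *sides*. Call an edge *crossing* if it joins the two sides, and *inner* otherwise.

**Lemma 3.** *Let $q,\delta\in(0,1]$. Let $G$ be an $n$-vertex graph with two sides, with adjacency matrix $A$ and with $m_\times$ crossing edges. Suppose that:*

**(a)** *every real vector $f$ supported on one side satisfies*
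$$f^{\mathsf T}Af\ge q\Big(\sum_x f(x)\Big)^2-\delta^2n\|f\|^2;$$

**(b)** *$e(S,T)\le q|S||T|+\delta^2n^2$ whenever $S$ and $T$ are subsets of opposite sides.*

*Then $\tau_3(G)\ge m_\times-\dfrac{3\delta n^2}{2q}$.*

**Proof.** Let $F$ be a triangle-free spanning subgraph of $G$. Suppose that $F$ keeps $k$ crossing edges and omits $\ell$ inner edges. Then $|G|-|F|=m_\times-k+\ell$, so it suffices to prove $k-\ell\le 3\delta n^2/(2q)$.

For each vertex $x$, define
$$N(x)=\{y: xy\text{ is a crossing edge of }F\},$$
$$M(x)=\{z: xz\text{ is an inner edge of }G\text{ not in }F\},$$
and put $D_x=|N(x)|+\delta n$. Thus
$$\sum_x D_x=2k+\delta n^2,\qquad \sum_x|M(x)|=2\ell .$$
Let $\mathcal T$ be the set of ordered triples $(x,y,z)$ with $x,z\in N(y)$ and $xz\in E(G)$. We bound
$$\Sigma=\sum_{(x,y,z)\in\mathcal T}\frac1{\sqrt{D_xD_z}}$$
from above and from below.

*Upper bound: group the triples by $x$.* We have $1/\sqrt{D_xD_z}\le\frac12(1/D_x+1/D_z)$, and $\mathcal T$ is symmetric in $x$ and $z$. Hence $\Sigma\le\sum_{\mathcal T}1/D_x$.

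If $(x,y,z)\in\mathcal T$, then $xy$ and $yz$ lie in $F$, so $xz$ does not. Therefore $yz$ is an edge of $G$ with $y\in N(x)$ and $z\in M(x)$. The sets $N(x)$ and $M(x)$ lie on opposite sides. Using (b), together with $D_x\ge|N(x)|$ and $D_x\ge\delta n$, we get
$$\Sigma\le\sum_x\frac{e(N(x),M(x))}{D_x}\le\sum_x\big(q|M(x)|+\delta n\big)=2q\ell+\delta n^2. \tag{1}$$

*Lower bound: group the triples by $y$.* Define $f_y(x)=D_x^{-1/2}$ for $x\in N(y)$ and $f_y(x)=0$ otherwise. Put $s_y=\sum_xf_y(x)$. Each $f_y$ is supported on one side, and
$$\sum_y\|f_y\|^2=\sum_x\frac{|N(x)|}{D_x}\le n.$$
So (a) gives
$$\Sigma=\sum_yf_y^{\mathsf T}Af_y\ge q\sum_ys_y^2-\delta^2n^2. \tag{2}$$
Next, summing over the $k$ crossing edges $\{x,y\}$ of $F$,
$$\sum_ys_y\sqrt{D_y}=\sum_{\{x,y\}}\left(\sqrt{\frac{D_y}{D_x}}+\sqrt{\frac{D_x}{D_y}}\right)\ge2k.$$
Since $s_y^2\ge2s_y\sqrt{D_y}-D_y$, it follows that
$$\sum_ys_y^2\ge4k-(2k+\delta n^2)=2k-\delta n^2. \tag{3}$$

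Combining (1), (2) and (3) gives $2q(k-\ell)\le(\delta+\delta^2+q\delta)n^2\le3\delta n^2$. ∎

## 3. Proof of Theorem 2

**The edge probabilities.** Let $n=2ta\ge256$. Take two disjoint sides $X$ and $Y$. Each consists of $t$ *blocks* of size $a$, indexed by the vertices of $H$. Define a symmetric $n\times n$ matrix $W$ by
$$W_{xy}=\begin{cases}
1&\text{if $x,y$ are in the same block (including $x=y$),}\\
1/\lambda&\text{if $x,y$ are on the same side, in blocks adjacent in $H$,}\\
q&\text{if $x,y$ are on opposite sides,}\\
0&\text{otherwise.}
\end{cases}$$
All entries lie in $[0,1]$, because $\lambda\ge1$ and $q\le(1+d)/t\le1$.

The restriction of $W$ to either side is $U=(I+A_H/\lambda)\otimes J_a$, where $A_H$ is the adjacency matrix of $H$ and $J_a$ is the $a\times a$ all-ones matrix. Both factors are positive semidefinite, so $U$ is too. Every row of $U$ sums to $a(1+d/\lambda)=qn/2$.

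Write a vector $f$ on one side as $f=c\mathbf 1+g$ with $g\perp\mathbf 1$. Since $\mathbf 1$ is an eigenvector of $U$,
$$f^{\mathsf T}Uf=q\Big(\frac{cn}{2}\Big)^2+g^{\mathsf T}Ug\ge q\Big(\sum_xf(x)\Big)^2. \tag{4}$$

**The graph.** Join each pair of distinct vertices $x,y$ independently with probability $W_{xy}$. Let $A$ be the adjacency matrix and put $Z=A-\mathbb EA=A-W+I$. Then
$$\mathbb E\|Z\|^4\le\mathbb E\operatorname{tr}Z^4=\sum_{w,x,y,z}\mathbb E\,[Z_{wx}Z_{xy}Z_{yz}Z_{zw}]\le2n^3 .$$
Indeed, a term vanishes if two cyclically consecutive indices are equal, as $Z$ has zero diagonal. It also vanishes if all four indices are distinct, by independence. The remaining terms have $w=y$ or $x=z$, and each is at most $1$.

We may therefore fix an outcome $G$ for which
$$\|A-W\|\le(2n^3)^{1/4}+1\le4n^{3/4}=\delta^2n,\qquad\text{where }\delta=2n^{-1/8}\le1. \tag{5}$$
Every row of $W$ sums to $qn$, so (5) gives
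$$m=\tfrac12\mathbf 1^{\mathsf T}A\mathbf 1=\frac{qn^2}2+O(n^{7/4}),\qquad 
m_\times=\mathbf 1_X^{\mathsf T}A\mathbf 1_Y=\frac{qn^2}4+O(n^{7/4}). \tag{6}$$

**Covering.** Hypothesis (a) of Lemma 3 follows from (4) and (5). Hypothesis (b) follows from (5), since for $S\subseteq X$ and $T\subseteq Y$,
$$e(S,T)-q|S||T|=\mathbf 1_S^{\mathsf T}(A-W)\mathbf 1_T\le\delta^2n^2.$$
By Lemma 3 and (6),
$$\tau_3(G)\ge m_\times-\frac{3n^{15/8}}{q}=\frac m2-O(n^{15/8}).$$

**Packing.** A triangle that meets both sides uses two crossing edges. A triangle within one side uses an edge inside a block, because $H$ is triangle-free. There are $2t\binom a2\le n^2/(4t)$ edges inside blocks. Using (6) and $qt=(d+\lambda)/\lambda$, we obtain
$$\nu_3(G)\le\frac{m_\times}2+\frac{n^2}{4t}
=\Big(1+\frac2{qt}\Big)\frac{qn^2}8+O(n^{7/4})
=\Big(1+\frac{2\lambda}{d+\lambda}\Big)\frac m4+O(n^{7/4}).$$
This proves Theorem 2. ∎

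## 4. Proof of Theorem 1

It remains to find triangle-free regular graphs with $\lambda/d$ arbitrarily small. Many such families are known. We use a Cayley graph that appears, for example, in [6, Section 3]. A weak eigenvalue bound is enough here, and we include its classical proof by Weyl differencing.

**Lemma 4.** *For every prime $p\ge5$ there is a triangle-free $(p-1)$-regular graph on $p^2$ vertices whose eigenvalues are all at least $-3p^{3/4}$.*

**Proof.** Join two points of $\mathbb F_p^2$ if their difference lies in the symmetric set $\{(s,s^3):s\ne0\}$. This graph is $(p-1)$-regular. A triangle would give nonzero $r,s,u$ with $r+s+u=0$ and $r^3+s^3+u^3=0$. This is impossible, since the first equation implies $r^3+s^3+u^3=3rsu\ne0$.

Let $\omega=e^{2\pi i/p}$. The characters of $\mathbb F_p^2$ form an eigenbasis, with eigenvalues $\sigma(b,c)-1$, where
$$\sigma(b,c)=\sum_{s\in\mathbb F_p}\omega^{bs+cs^3}\qquad(b,c\in\mathbb F_p).$$
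If $c=0$, then $\sigma(b,c)$ is $0$ or $p$. To treat $c\ne0$, first note that for $u,v\in\mathbb F_p$ with $u\ne0$,
$$\Big|\sum_s\omega^{us^2+vs}\Big|^2=\sum_h\omega^{uh^2+vh}\sum_s\omega^{2uhs}=p.$$
Hence, for $c\ne0$,
$$|\sigma(b,c)|^2=\sum_h\omega^{bh+ch^3}\sum_s\omega^{3chs^2+3ch^2s}\le p+(p-1)\sqrt p\le2p^{3/2}.$$
So every eigenvalue is at least $-1-\sqrt2\,p^{3/4}\ge-3p^{3/4}$. ∎

Given $\alpha>0$, fix a prime $p\ge5$ so large that $d=p-1$ and $\lambda=3p^{3/4}$ satisfy $2\lambda/(d+\lambda)<\alpha$. Apply Theorem 2 to the graph of Lemma 4, and set $\beta=q/2$. As $n\to\infty$ with $p$ fixed, the density of $G$ tends to $q>\beta$, and all the error terms are $o(|G|)$. This gives the three conclusions of Theorem 1. ∎

## 5. Remarks

**The density.** The argument in [2] chooses the size of $H$ through the sparse regularity lemma, and gives no explicit dependence of $\beta$ on $\alpha$. Theorem 2 gives a polynomial one.

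Alon [1, Theorem 2.1] constructed, for every large $j$ not divisible by $3$, a triangle-free regular graph on $t=2^{3j}$ vertices. Its degree is $\Theta(t^{2/3})$, and all its other eigenvalues are $O(t^{1/3})$ in absolute value. Taking $\lambda=Ct^{1/3}$ for a suitable constant $C$ gives
$$\frac{2\lambda}{d+\lambda}=\Theta(t^{-1/3}),\qquad q=\Theta(t^{-2/3}).$$
Choosing $t=\Theta(\alpha^{-3})$ shows that Theorem 1 holds with $\beta=\Omega(\alpha^2)$ as $\alpha\to0$. Yuster's theorem shows that $\beta=O(\alpha)$ is necessary.

**Related ideas.** Lemma 3 is a relative of Baron and Kahn's version of Mantel's theorem for crossing triangles. Their statement concerns complete graphs, and they transfer it to sparse graphs by regularity. Our count works directly in $G$, so no transfer is needed. Scaling neighbourhood indicators by inverse square roots of degrees is a familiar device. Compare orthonormal representations of graphs [7] and the semidefinite bounds for Max-Cut in [3]. The trace bound in Section 3 is the standard fourth-moment method for random matrices (see, for example, [8, Section 2.3]).
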